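\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hh}{\check{h}}
\newcommand{\al}{\check{\alpha}}
\newcommand{\GO}{G(\mathcal{O})}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\BD}{\mathcal{G}r}
\newcommand{\Gra}{\mathrm{Gra}_G}
\newcommand{\GN}{G^{\vee}_N}
\newcommand{\TN}{T^{\vee}_N}
\newcommand{\gN}{\mathfrak{g}^{\vee}_N}
\newcommand{\tN}{\mathfrak{t}^{\vee}_N}
\newcommand{\XN}{X^*(T^{\vee}_N)}
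\newcommand{\one}{\mathbf{1}}
\newcommand{\DOZ}{D^{\zeta}_{\GO}(\Gra)}
\newcommand{\DOZloop}{D^{\zeta}_{\GO\rtimes\Gm}(\Gra)}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Twisted Satake Category via a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Singh's description of the equivariant derived category of twisted sheaves on the affine Grassmannian, with and without loop rotation. We start from the abelian equivalence of Finkelberg and Lysenko, and do not use the untwisted theorem of Bezrukavnikov and Finkelberg. The main step is to compute the determinant of the restriction map from the zero weight functor to the stalk at the base point. Its degree identifies the Ext algebra with a symmetric algebra, and its factors show that loop rotation deforms this algebra to the enveloping algebra.
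\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and notation}

We work in the setting of Finkelberg and Lysenko \cite{FL}. Thus $G$ is an almost simple complex group (for reductive groups see Remark \ref{reductive}), with maximal torus and Borel subgroup $T\subset B$ and Weyl group $W$. Roots of $G$ are written $\al$ and coroots $\alpha$. Let $(\,,)$ be the invariant form on $\ft$ for which short coroots have square length $2$, and $\iota:\ft\to\ft^*$ the associated map. Let $\hh$ be the dual Coxeter number, and $d$ the least positive integer with $d\iota(X_*(T))\subset X^*(T)$. For an integer $N\geq1$ put
$$M=2\hh N/d,\qquad \kappa=2\hh\iota,$$
and choose a faithful character $\zeta$ of $\mu_M$. The twisted dual group $\GN$ is the semisimple group with weight lattice
$$\XN=\{\nu\in X_*(T)\mid \kappa(\nu)\in MX^*(T)\}$$
and positive roots $\beta=\delta_\alpha\alpha$, where $\alpha>0$ and $\delta_\alpha$ is the denominator of $d(\alpha,\alpha)/2N$. The coroot of $\beta$ is $\check\beta=\al/\delta_\alpha$. The Weyl group of $\GN$ is $W$, so its Lie algebra $\gN$ is simple.

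Put $\OO=\C[[t]]$, $\K=\C((t))$ and $\Gr_G=G(\K)/\GO$. Let $\LL$ be the line bundle on $\Gr_G$ with fibers $\det(\g(\OO):\Ad_g\g(\OO))$, and $\Gra$ the complement of its zero section. A \emph{twisted complex} is a complex on $\Gra$ that is equivariant along the fibers against the Kummer local system of $\zeta$. Equivalently, it is a complex on the gerbe of $M$-th roots of $\LL$ on which $\mu_M$ acts by $\zeta$. We speak of these as complexes on $\Gr_G$. Over a subvariety where $\LL$ is given an equivariant $M$-th root, equivariant twisted complexes are ordinary equivariant complexes.

Let $\DOZ$ and $\DOZloop$ be the DG-categories of equivariant bounded constructible twisted complexes with finite-dimensional support. As in \cite[\S2.3]{FL}, loop rotation is taken through a double cover: $z\in\Gm$ acts by $t\mapsto z^2t$ (see Remark \ref{cover}). We use $\ell$-adic sheaves and fix $\overline{\Q}_\ell\simeq\C$. The classical topology gives the same categories, because the comparison functor is fully faithful and its image contains the simple perverse sheaves.

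Let $U_\hbar$ be the $\C[\hbar]$-algebra generated by $\gN$ with relations $xy-yx=\hbar[x,y]$. The symbol $\square$ means that $\gN$ and $\hbar$ are placed in degree $2$ and the differential is zero. For a DG-algebra $A$ with an action of $\GN$, the category $D^{\GN}_{perf}(A)$ is generated under shifts, cones and summands by the equivariant modules $A\otimes V$, $V\in\Rep(\GN)$. We reprove the main theorem of Singh \cite{Si}.

\begin{thm}\label{main}
As DG-categories,
$$\DOZ\simeq D^{\GN}_{perf}(\Sym^\square(\gN)),\qquad
\DOZloop\simeq D^{\GN}_{perf}(U_\hbar^\square).$$
\end{thm}

The untwisted case is due to Bezrukavnikov and Finkelberg \cite{BF}. They recover Ext groups from global equivariant cohomology, and match this functor with Kostant--Whittaker reduction by passing to Levi subgroups of semisimple rank one. Twisted sheaves have no global cohomology. Singh replaces it by Ext from an intersection complex on the thick Grassmannian, whose stalks are known from work of Kashiwara and Tanisaki. A further reduction to rank one compares the result with cohomology on $\Gr_H$, where $H$ is dual to $\GN$, and \cite{BF} is then applied to $H$. Dhillon, Li, Yun and Zhu \cite{DLYZ} obtain the comparison with $\Gr_H$ from a description of monodromic affine Hecke categories by Soergel bimodules, and they too finish with \cite{BF}. Their results are more general and include the monoidal structure, which is not part of Theorem \ref{main} and is not treated here.

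\subsection{Outline of the proof}

We use no substitute for global cohomology and make no comparison with $\Gr_H$. The Ext groups between perverse sheaves are encoded in a graded algebra $A$ with a $\GN$-action, or $A_\hbar$ when loop rotation is included. The weight functors embed $A$ in $\C[\GN\times\ft]$, and the Chern class of $\LL$ produces a subalgebra $\C[\gN]\subset A$. The multiplicity spaces of both algebras are free over $\C[\ft]^W$. To prove that the algebras are equal, it therefore suffices to compare two numbers for each multiplicity space: the rank, and the sum of the degrees of a basis.

For $\C[\gN]$ these numbers are classical. For $A$ the second is the degree of a determinant, which the localization theorem computes from the coordinate axes of one semi-infinite orbit. The twisting kills the contributions of some axes, and those that remain correspond to the positive multiples of the positive roots of $\GN$.

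Equivariance leaves only two possibilities for $A_\hbar$, namely $U_\hbar$ and $A[\hbar]$, and the same determinant excludes the second. Finally, both $A$ and $A_\hbar$ are generated by matrix entries of Chern classes, on which a Galois automorphism acts by a scalar. This gives formality.

Apart from textbook material, the inputs are the abelian theory of \cite{FL}, the localization theorem, and the Kostant--Hesselink description of $\C[\gN]$ as a representation. Each is stated where it is used. No result of \cite{BF}, \cite{Si} or \cite{DLYZ} is needed, and the case $N=1$ reproves the untwisted equivalences.

\subsection{Acknowledgements}

Several ideas are taken from the untwisted literature. The algebra $A$, and the use of the Chern class to find the dual Lie algebra in it, come from Ginzburg \cite{G} and Arkhipov--Bezrukavnikov--Ginzburg \cite{ABG}. The closest work in method is that of Ginzburg and Riche \cite{GR}, who embed equivariant costalks in weight spaces and find the image by reduction to rank one. We need only the determinant of the dual map. Its algebraic counterpart is the determinant of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. Sums of generalized exponents were used to compare modules of covariants by Broer \cite{Br}, and our count over invariant curves resembles the Carrell--Peterson formula for the derivative of a Kazhdan--Lusztig polynomial \cite{C}. The formality criterion goes back to Sullivan \cite{Su}, and the proof we include is of the kind given in \cite{DH}.

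\section{Cohomology}

In this section we compute the Ext groups between twisted perverse sheaves, together with their composition.

\subsection{Fiber functor}\label{fiber}

Put $\TT=T\times\Gm$. We identify characters of $\TT$ with classes in $H^2_\TT(pt)$ and let $\hbar$ be the weight of $t$, so that $\hbar/2$ is a character. Write
$$R=H^\bullet_T(pt)=\C[\ft],\qquad Z=H_G^\bullet(pt)=R^W,\qquad R_\hbar=R[\hbar],\qquad Z_\hbar=Z[\hbar].$$

For $\nu\in X_*(T)$ let $i_\nu$ be the inclusion of the point $t^\nu$ in $\Gr_G$. Let $\I_\nu=B_u(\K)t^\nu$, where $B_u$ is the unipotent radical of $B$. A $B$-stable flag in $\g$ identifies $\LL|_{\I_\nu}$, equivariantly for $\TT$, with the constant line bundle of weight
\begin{equation}\label{weight}
\sum_{\al}\Big(\langle\nu,\al\rangle\al+\binom{\langle\nu,\al\rangle}{2}\hbar\Big)
=\kappa(\nu)+\langle\nu,\kappa(\nu)\rangle\frac{\hbar}{2}.
\end{equation}
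For $\nu\in\XN$ this character is divisible by $M$. We then fix an $M$-th root, and regard twisted complexes on $\I_\nu$ as ordinary $\TT$-equivariant complexes.

We use the following results of \cite{FL}.

\begin{enumerate}
\item[(a)] (\S\S2.1, 2.3.) The simple $\GO$-equivariant twisted perverse sheaves $\A_\lambda$ are indexed by the dominant $\lambda\in\XN$, and $\A_\lambda$ has support $\overline{\GO t^\lambda}$. Each $\A_\lambda$ is $\GO\rtimes\Gm$-equivariant, and its cohomology sheaves lie in degrees of one parity.
\item[(b)] (\S\S2.2--2.4.) There is a symmetric monoidal equivalence $S$ from $\Rep(\GN)$ to the category of $\GO$-equivariant twisted perverse sheaves under convolution. The commutativity constraint is the one given by fusion, modified by signs.
\item[(c)] (\S\S4.1--4.2.) For $\nu\in\XN$ the group $H^\bullet_c(\I_\nu,SV)$ is concentrated in degree $\langle\nu,2\check\rho\rangle$, where it is the weight space $V^\nu$. The tensor structure on the sum of these functors is given by fusion, as recalled in the proof of Lemma \ref{fusion}.
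\end{enumerate}

Here $2\check\rho$ is the sum of the positive roots of $G$. Since $\Gm$ is connected, (a) lifts $S$ to a monoidal functor into $\DOZloop$. Define graded categories $\E$ and $\E_\hbar$, whose objects are the representations of $\GN$, by
$$\E(V,V')=\Ext^\bullet_{\GO}(SV,SV'),\qquad \E_\hbar(V,V')=\Ext^\bullet_{\GO\rtimes\Gm}(SV,SV').$$
We write $\one$ for the trivial representation.

By (c), the equivariant cohomology with compact supports of $SV$ on $\I_\nu$ is, up to a shift, canonically $R\otimes V^\nu$ for the torus $T$, and $R_\hbar\otimes V^\nu$ for $\TT$. Summing over $\nu$, we get a functor
$$\Phi:\E\to\{\text{graded $R$-modules}\},\qquad \Phi(V)=R\otimes V.$$
Each $\Phi(f)$ preserves the decomposition by weights, and $\Phi(f)=1\otimes f$ when $f$ is a map of representations.

\subsection{A determinant}

For a representation $V$ put
$$s(V)=\sum_{\beta>0}\sum_{j\geq1}\dim V^{j\beta},$$
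where $\beta$ runs over the positive roots of $\GN$.

\begin{lem}\label{det}
Let $V$ be irreducible. The restriction map
$$r:H^\bullet_{\TT,c}(\I_0,SV)\to H^\bullet_\TT(i_0^*SV)$$
is a map between free $R_\hbar$-modules of rank $\dim V^0$. Up to a nonzero constant,
$$\det r=\prod_{\beta>0}\prod_{j\geq1}(\check\beta-j\hbar)^{\dim V^{j\beta}}.$$
\end{lem}

\begin{proof}
We use the localization theorem in the following form \cite[\S6]{GKM}. For an equivariant constructible complex $F$ on a $\TT$-variety $X$, the $R_\hbar$-module $H^\bullet_{\TT,c}(X,F)$ is supported on the union of the Lie algebras of the stabilizers of points of $X$. We apply it to subvarieties of the support of $SV$.

Let $\nu\in\XN$. By parity, $H^\bullet_\TT(i_\nu^*SV)$ is free of rank $\dim H^\bullet(i_\nu^*SV)$. The only fixed point of $\I_\nu$ is $t^\nu$, so restriction from $\I_\nu$ to $t^\nu$ is an isomorphism over the fraction field of $R_\hbar$. Hence
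\begin{equation}\label{stalk}
\dim H^\bullet(i_\nu^*SV)=\dim V^\nu.
\end{equation}
For $\nu=0$ this proves the first assertion. It also shows that $r$ is injective, so its cokernel is $H^{\bullet+1}_{\TT,c}(\I_0\setminus\{t^0\},SV)$. The order of $\det r$ at a prime of height one is the length of the cokernel at that prime, and we now compute these lengths.

The exponential map identifies $\I_0$ with $t^{-1}\mathfrak n[t^{-1}]$, where $\mathfrak n$ is the Lie algebra of $B_u$. The weights of this space are $\al-k\hbar$ for $\al>0$ and $k\geq1$. They have multiplicity one and no two are proportional. Points off the coordinate axes therefore have stabilizers of codimension at least two. So at primes of height one the cokernel is the direct sum of the modules $H^{\bullet+1}_{\TT,c}(C,SV)$, where $C$ runs over the punctured axes.

Let $C$ be the punctured axis of weight $\al-k\hbar$. In terms of the root subgroups $x_{\pm\al}$, a computation in $SL_2$ writes its points as
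$$x_{\al}(at^{-k})\cdot t^0=x_{-\al}(a^{-1}t^k)\cdot t^{-k\alpha},\qquad a\in\C^\times.$$
Thus $C$ extends to a map $\PP\to\Gr_G$ sending $0$ to $t^0$ and $\infty$ to $t^{-k\alpha}$, and $\PP\setminus\{0\}$ lands in a single $\GO$-orbit. The torus $T$ acts on $\PP$ through $\al$. By \eqref{weight}, it acts on the fibers of $\LL$ at the two fixed points by $0$ and $-k\kappa(\alpha)=-k\hh(\alpha,\alpha)\al$. So $\LL$ has degree $\pm m$ on $\PP$, where $m=k\hh(\alpha,\alpha)$. Note that $M\mid m$ if and only if $\delta_\alpha\mid k$.

In a trivialization of $\LL$ over $\PP\setminus\{0\}$, the cohomology sheaves of $SV$ are local systems on an affine line, hence constant. Our trivialization is instead the one over $\PP\setminus\{\infty\}$, and the transition function is a constant times $a^{\pm m}$. So the cohomology sheaves of $SV|_C$ are sums of copies of the Kummer local system of $\zeta^{\pm m}$.

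If $\delta_\alpha\nmid k$, this local system has no cohomology and $C$ contributes nothing. If $k=j\delta_\alpha$, the sheaves are constant, also as equivariant sheaves because $\TT$ is connected. By \eqref{stalk} at $t^{-k\alpha}$, their total rank is $\dim V^{-j\beta}=\dim V^{j\beta}$, where $\beta=\delta_\alpha\alpha$. Each copy of the constant sheaf contributes
$$H^{\bullet+1}_{\TT,c}(C)=R_\hbar/(\al-k\hbar)=R_\hbar/(\check\beta-j\hbar),$$
and the spectral sequence of the cohomology sheaves degenerates by parity. This gives the stated exponents.
\end{proof}

\begin{lem}\label{ext}
Let $V$ be irreducible. Then $\E_\hbar(V,\one)$ is free over $Z_\hbar$ of rank $\dim V^0$, with a basis in even degrees whose sum is $2s(V)$. Its reduction modulo $\hbar$ is $\E(V,\one)$, and $\Phi$ is injective on $\E(V,\one)$.
\end{lem}

\begin{proof}
The cohomology of $i_0^*SV$ has one parity, and it is even by Lemma \ref{det}. As $Z_\hbar$ is also even, $i_0^*SV$ splits $\GO\rtimes\Gm$-equivariantly as $\bigoplus_{i=1}^n\C[2a_i]$, with $n=\dim V^0$. By adjunction, the $n$ projections form a basis of $\E_\hbar(V,\one)$ over $Z_\hbar$, and of $\E(V,\one)$ over $Z$. They have degrees $2a_i$. The source of $r$ has a basis in degree $0$ and the target has one in degrees $-2a_i$, so $\sum 2a_i=\deg\det r=2s(V)$.

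If $f\in\E(V,\one)$ has coordinates $z_i\in Z$, then $\Phi(f)$ is given on $R\otimes V^0$ by the row vector $(z_i)$ times the matrix $r|_{\hbar=0}$. The determinant of this matrix is nonzero, so $\Phi(f)=0$ implies $f=0$.
\end{proof}

\subsection{The Ext algebra}

For a morphism $f$ of $\E$ or $\E_\hbar$, write $f\otimes1_{V'}$ for its convolution on the right with the identity of $SV'$. We recall the standard description of a category with such an action of $\Rep(\GN)$. Let $V_\lambda$ run over the irreducible representations and put
$$A=\bigoplus_\lambda V_\lambda\otimes\E(V_\lambda,\one),\qquad\text{so that}\qquad \E(V,\one)=\Hom_{\GN}(V,A).$$
For $f:V\to A$ and $f':V'\to A$, the rule
$$f(v)\cdot f'(v')=\big(f'\circ(f\otimes1_{V'})\big)(v\otimes v')$$
is natural in $V$ and $V'$. It makes $A$ a graded associative algebra with a $\GN$-action, and $A^{\GN}=Z$.

The \emph{matrix} of $u\in\E(V,V')$ is $\hat u=\mathrm{ev}\circ(u\otimes1_{V'^*})$, viewed as a map $V\otimes V'^*\to A$. By duality $u\mapsto\hat u$ is a bijection, with inverse $u=(\hat u\otimes1_{V'})\circ(1_V\otimes\mathrm{coev})$. Substituting this formula shows that the matrix of $u'\circ u$ is $v\otimes\xi\mapsto\sum_i\hat u(v\otimes e_i^*)\hat u'(e_i\otimes\xi)$, for a basis $e_i$ of $V'$. In other words, we have isomorphisms compatible with composition
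\begin{equation}\label{free}
\E(V,V')\simeq\Hom_A(A\otimes V,A\otimes V')^{\GN}.
\end{equation}

The same construction describes $\E_\hbar$ by an algebra $A_\hbar$. The subalgebra $A_\hbar^{\GN}=Z_\hbar$ is central, because composition and $f\mapsto f\otimes 1$ are $Z_\hbar$-linear. By Lemma \ref{ext}, both algebras lie in even degrees, $\hbar$ is not a zero divisor, and $A_\hbar/\hbar A_\hbar=A$.

\begin{lem}\label{fusion}
For every morphism $f$ of $\E$ we have $\Phi(f\otimes1_{V'})=\Phi(f)\otimes1_{V'}$.
\end{lem}

\begin{proof}
We recall the tensor structure in (c) and observe that its construction is $T$-equivariant. Let $\BD_T\xleftarrow{p}\BD_B\xrightarrow{j}\BD_G$ be the Beilinson--Drinfeld Grassmannians of modifications at $0$ and at a moving point $x\in\Aone$. For $K\in\DOZ$, the global convolution diagram \cite[\S2.3]{FL} gives a $T$-equivariant twisted complex $K\circledast SV'$ on $\BD_G$, functorially in $K$. Its fiber is $K*SV'$ at $x=0$ and $K\boxtimes SV'$ at $x\neq0$.

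Let $\nu\in\XN$. The component of $\BD_T$ of degree $\nu$ is a union of copies of $\Aone$, indexed by the decompositions $\nu=\nu'+\nu''$ and meeting only at $t^\nu$. It is contractible, and $T$ acts on the line bundle over it by $\kappa(\nu)$. So our trivialization of the gerbe at $t^\nu$ extends over this component, equivariantly for $T$. Let $F(K)$ be the direct image of $p_!j^*(K\circledast SV')$ from this component to $\Aone$. It is an ordinary $T$-equivariant complex. By base change and the K\"unneth formula, the equivariant cohomologies of the fibers of $F(SV)$ at $0$ and $1$ are, up to a shift,
$$R\otimes(V\otimes V')^\nu\qquad\text{and}\qquad\bigoplus_{\nu'+\nu''=\nu}R\otimes V^{\nu'}\otimes V'^{\nu''}.$$
These identifications are natural in $K$. So $F(f)$ induces $\Phi(f\otimes1)$ at $0$ and $\Phi(f)\otimes1$ at $1$.

By \cite[\S4.1]{FL}, the K\"unneth isomorphism over $x\ne0$ extends to an isomorphism of $p_!j^*(SV\circledast SV')$ with the global convolution of the two constant terms, and its fiber at $0$ defines the tensor structure. On our component this convolution is, up to a shift, a sum of constant sheaves on the lines. Thus $F(SV)$ is a shifted constant sheaf on $\Aone$, and the tensor structure is parallel transport from $0$ to $1$, followed by a nonzero scalar on each summand. The scalar records signs and the choices of trivialization, and depends only on $(\nu',\nu'')$. In particular it commutes with $\Phi(f)\otimes1$.

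Since $F(SV)$ is constant, $H^\bullet_T(\Aone,F(SV))$ restricts isomorphically to both fibers, and the resulting isomorphism between them is the $R$-linear extension of parallel transport. Both restrictions commute with $F(f)$, which proves the lemma.
\end{proof}

\subsection{Comparison with the dual Lie algebra}

Let $V$ be irreducible. By Kostant \cite{K}, $\Hom_{\GN}(V,\C[\gN])$ is a free graded module over $\C[\gN]^{\GN}$. Let $m_1,\dots,m_n$ be the polynomial degrees of a basis. Hesselink's formula \cite{H}, combined with the Weyl character formula, says that $\sum q^{m_i}$ is the coefficient of $e^0$ in
$$\operatorname{ch}(V)\prod_{\beta>0}\frac{1-e^{-\beta}}{1-qe^{-\beta}}
=\operatorname{ch}(V)\prod_{\beta>0}\Big(1+(q-1)\sum_{j\geq1}q^{j-1}e^{-j\beta}\Big).$$
Taking the value and the derivative at $q=1$ gives
\begin{equation}\label{exponents}
n=\dim V^0,\qquad \sum m_i=s(V).
\end{equation}

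Cup product with the equivariant Chern class of $\LL$ defines an endomorphism $c_V$ of degree $2$ of each object $V$ of $\E$ or $\E_\hbar$. We identify $\C[\gN]$ with $\Sym(\gN)$ by the Killing form.

\begin{thm}\label{classical}
There is a $\GN$-equivariant isomorphism of graded algebras $A\simeq\Sym^\square(\gN)$. The matrix entries of $c_{\gN}$ generate $A$.
\end{thm}

\begin{proof}
Define an equivariant map $\phi:A\to\C[\GN\times\ft]$ by
$$\phi(f(v))(g,x)=\big(\Phi(f)(g^{-1}v)\big)(x),\qquad f\in\E(V,\one),\ v\in V.$$
It is an algebra homomorphism by Lemma \ref{fusion}. If $f:V\to A$ lands in its kernel then $\Phi(f)=0$, so $\phi$ is injective by Lemma \ref{ext}. We regard $A$ as a subalgebra of $\C[\GN\times\ft]$, graded so that $\ft^*$ has degree $2$.

The isomorphism $\kappa:\ft\to\ft^*=\tN$ is $W$-equivariant. Pullback along the dominant map $(g,x)\mapsto\Ad_g\kappa(x)$ makes $\C[\gN]$ a second graded subalgebra of $\C[\GN\times\ft]$. By Chevalley's restriction theorem its ring of invariants is $Z$.

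By \eqref{weight}, $\Phi(c_V)$ multiplies $V^\nu$ by the function $x\mapsto\langle x,\kappa(\nu)\rangle=\langle\nu,\kappa(x)\rangle$. So its value at $x$ is the action of $\kappa(x)\in\tN$ on $V$, and the matrix entries of $c_V$ are the functions
$$(g,x)\mapsto\langle\xi,(\Ad_g\kappa(x))v\rangle,\qquad v\in V,\ \xi\in V^*.$$
For $V=\gN$ these span the linear functions on $\gN$. Hence $\C[\gN]\subset A$.

For irreducible $V$ we now have an inclusion of free graded $Z$-modules
$$\Hom_{\GN}(V,\C[\gN])\subset\Hom_{\GN}(V,A).$$
By \eqref{exponents} and Lemma \ref{ext}, both have rank $\dim V^0$, and in both the degrees of a basis add up to $2s(V)$. The determinant of the inclusion is therefore a nonzero element of degree zero. It is invertible, and the two modules are equal.
\end{proof}

\begin{thm}\label{quantum}
There is a $\GN$-equivariant isomorphism of graded $\C[\hbar]$-algebras $A_\hbar\simeq U_\hbar^\square$. The matrix entries of $c_{\gN}$, together with $\hbar$, generate $A_\hbar$.
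\end{thm}

\begin{proof}
The second assertion follows from Theorem \ref{classical} by the graded Nakayama lemma. That theorem also gives $A_\hbar^2=\gN\oplus\C\hbar$, and shows that $(xy-yx)/\hbar$ defines an equivariant map $\Lambda^2\gN\to A_\hbar^2$. For a simple Lie algebra, the exterior square of the adjoint representation has no invariants and contains the adjoint representation once. (The Casimir element that acts by $1$ on $\gN$ acts by $2$ on the kernel of the bracket.) So there is a constant $b$ with
$$xy-yx=b\hbar[x,y],\qquad x,y\in\gN.$$
If $b\neq0$, then $x\mapsto x/b$ defines a graded homomorphism $U_\hbar\to A_\hbar$. It is an isomorphism modulo $\hbar$, and $\hbar$ is not a zero divisor, so it is an isomorphism.

Suppose that $b=0$. Then $\C[\gN]$ embeds equivariantly in $A_\hbar$. The discriminant, whose nonvanishing locus is the set of regular semisimple elements of $\gN$, becomes a nonzero element $\Delta\in Z_\hbar$. Take $V$ irreducible and put $n=\dim V^0$. Let $f_1,\dots,f_n$ and $g_1,\dots,g_n$ be bases, over the invariants, of the equivariant polynomial maps $\gN\to V^*$ and $\gN\to V$. The orbit of a regular $y\in\tN$ is closed with stabilizer $\TN$, so the $f_i(y)$ span $(V^*)^0$ and the $g_k(y)$ span $V^0$. Therefore $P=\det\langle f_i,g_k\rangle$ does not vanish at regular semisimple elements, and divides a power of $\Delta$.

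By \eqref{free} for $A_\hbar$, we have $f_i\in\E_\hbar(V,\one)$, $g_k\in\E_\hbar(\one,V)$ and $f_i\circ g_k=\langle f_i,g_k\rangle$. Restriction from $\I_0$ to $t^0$ is natural, and is the identity for $S\one$. So the matrix $(f_i\circ g_k)$ factors as
$$R_\hbar^n\xrightarrow{\ g\ }H^\bullet_{\TT,c}(\I_0,SV)\xrightarrow{\ r\ }H^\bullet_\TT(i_0^*SV)\xrightarrow{\ f\ }R_\hbar^n,$$
and $\det r$ divides $P$. Fix a positive root $\beta$ and take $V$ with extremal weight $j\beta$. Lemma \ref{det} shows that $\check\beta-j\hbar$ divides $\Delta$ in $R_\hbar$. This holds for every $j\geq1$, which is impossible since $\Delta\neq0$.
\end{proof}

\section{Purity and the derived category}

By homotopy transfer, the full DG-subcategories of $\DOZ$ and $\DOZloop$ on the objects $SV$ are quasi-isomorphic to $\E$ and $\E_\hbar$, equipped with minimal $A_\infty$-structures $(m_n)_{n\geq2}$. We refer to \cite[\S\S1--2]{Se} for this formalism. To remove the higher products we use the following form of purity, which can be read off from the generators found above.

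\begin{lem}\label{purity}
There is $q\in\C^\times$, not a root of unity, such that each of $\E$ and $\E_\hbar$ has an $A_\infty$-endofunctor $\theta$ that fixes the objects and whose linear term $\theta_1$ acts by $q^n$ in degree $2n$.
\end{lem}

\begin{proof}
Give $G$ its split form over $\Q$. Then $\Gra$, the group actions, and the convolution and fusion diagrams are defined over $\Q$. Choose an automorphism $\sigma$ of the ground field $\C$ that fixes $\mu_M$ and whose $\ell$-adic cyclotomic character has infinite order. Pullback by $\sigma$ is a DG-autoequivalence of both categories of sheaves, linear over the coefficients. It commutes with convolution and fusion. It preserves perversity and supports, so $\sigma^*\A_\lambda\simeq\A_\lambda$. It multiplies the Chern class of every equivariant line bundle defined over $\Q$ by the same scalar $q$, which is the cyclotomic character of $\sigma$ or its inverse.

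By (b), $\sigma^*$ induces a symmetric monoidal autoequivalence of $\Rep(\GN)$. By Tannakian duality it comes from an automorphism of $\GN$. This automorphism preserves the class of every irreducible representation, so it is inner. Hence there is a monoidal isomorphism $\sigma^*S\simeq S$. Correcting $\sigma^*$ by this isomorphism and passing to the minimal model, we get an endofunctor $\theta$ that fixes the objects.

The functor $\theta_1$ fixes maps of representations and commutes with $f\mapsto f\otimes1$. So under \eqref{free} it acts on matrix entries by an algebra automorphism of $A$, or of $A_\hbar$. It multiplies the Chern classes $c_V$ and $\hbar$ by $q$. By Theorems \ref{classical} and \ref{quantum}, it therefore acts by $q^n$ in degree $2n$.
\end{proof}

\begin{lem}\label{formal}
The $A_\infty$-categories $\E$ and $\E_\hbar$ are formal.
\end{lem}

\begin{proof}
Choose $p$ with $p^2=q$. There are no morphisms of odd degree, so $\theta_1$ acts by $p^i$ in degree $i$ for all $i$. Let $n\geq2$ and suppose that $\theta_k=0$ for $1<k<n$. Transport the $A_\infty$-structure and $\theta$ along a formal diffeomorphism whose only components are the identity and an $n$-linear map $h$ of degree $1-n$. This changes no term of arity less than $n$, and replaces $\theta_n$ by
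$$\theta_n+h\circ\theta_1^{\otimes n}-\theta_1\circ h=\theta_n+(p^{n-1}-1)\,\theta_1\circ h.$$
Since $p^{n-1}\neq1$, we can choose $h$ to make this zero. Do so for $n=2,3,\dots$ in turn. Each arity is altered only finitely often, so in the limit we obtain an isomorphic $A_\infty$-structure for which $\theta_1$ is a strict functor. As $m_n$ has degree $2-n$, the identity $\theta_1\circ m_n=m_n\circ\theta_1^{\otimes n}$ reads $p^{2-n}m_n=m_n$. Thus $m_n=0$ for $n>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The perverse t-structure on $\DOZloop$ is bounded, and its heart has finite length with simple objects $\A_\lambda$. So the category is idempotent complete and is generated by the objects $SV$. By Lemma \ref{formal}, it is therefore the category of perfect modules over $\E_\hbar$ with zero differential.

On the other side, $D^{\GN}_{perf}(U_\hbar^\square)$ is generated by the free modules $U_\hbar^\square\otimes V$. As $\GN$ is reductive, the complex of morphisms between two of them is $\Hom_{\GN}(V,U_\hbar^\square\otimes V')$ with zero differential. By \eqref{free} and Theorem \ref{quantum}, they form the same DG-category $\E_\hbar$. This proves the second equivalence. The first follows by the same argument from Theorem \ref{classical}, with $\E$ in place of $\E_\hbar$.
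\end{proof}

\begin{rmk}\label{cover}
The double cover of loop rotation is needed for all the $\A_\lambda$ to be equivariant. By \eqref{weight}, $-1\in\Gm$ acts on $\A_\lambda$ by $(-1)^{d(\lambda,\lambda)/N}$, which is $-1$ for $G=SL_2$, $N=2$ and $\lambda=\alpha$. This sign is additive in $\lambda$ and trivial on the roots of $\GN$, so it defines a central element $\epsilon\in\GN$. The equivariant category for the action $t\mapsto zt$ is the summand on which $-1$ acts trivially. Theorem \ref{main} identifies it with $D_{perf}^{\GN/\langle\epsilon\rangle}(U_\hbar^\square)$.
\end{rmk}

\begin{rmk}\label{reductive}
The data $\hh$, $d$ and $\GN$ of \cite{FL}, in terms of which Theorem \ref{main} is stated in \cite{Si}, are defined for almost simple $G$. Lysenko \cite{Ly} extends (a)--(c) to connected reductive groups, and with that input our proof needs two changes. In Theorem \ref{classical}, use the Chern class of the determinant line bundle of a faithful representation of $G$, whose form on $\ft$ is nondegenerate, and take its matrix entries in a faithful representation of $\GN$. In Theorem \ref{quantum}, the center of $\gN$ lies in $Z_\hbar$ and distinct simple factors commute by equivariance. There is then one constant $b$ for each simple factor, and the argument that $b\neq0$ applies to each factor separately.
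\end{rmk}

\end{document}
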